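\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}(\varphi)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coz}{coz}

\title[A short proof of Araujo's theorems]{A short proof of Araujo's theorems on multiplicative bijections of interval-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo proved that, for a compact Hausdorff space $X$, the semigroup $C(X,[0,1])$ has a multiplicative bijection that is not of the standard form $f\mapsto (f\circ\mu)^p$ exactly when $X$ is the Stone-\v{C}ech compactification of a subspace that is not pseudocompact. We give a short, self-contained proof of this theorem, and of his description of the multiplicative bijections between more general semigroups of functions.
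\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be compact Hausdorff spaces, put $I=[0,1]$, and write $C(X,I)$ for the continuous functions from $X$ to $I$ under pointwise multiplication. A multiplicative bijection $\varphi:C(X,I)\to C(Y,I)$ is \emph{standard} if
$$\varphi(f)(y)=f(\mu(y))^{p(y)}\qquad (f\in C(X,I),\ y\in Y)$$
for some homeomorphism $\mu:Y\to X$ and some continuous $p:Y\to(0,\infty)$. Marovt \cite{M} showed that there are no other multiplicative bijections when $X=Y$ is first countable, and conjectured that the same is true in general. Araujo \cite{A} disproved this by determining all the spaces for which it fails (Theorem~\ref{spaces} below). The conjecture was also answered by Ercan and \"Onal \cite{EO}.

Our purpose is to give a simpler proof of Araujo's characterization. We also prove his representation theorem (Theorem~\ref{repr}) in its original generality. It concerns semigroups $\cA\subset C(X,I)$ with the three properties below, all of which hold for $C(X,I)$. Here $\coz f=\{x:f(x)\ne0\}$, the set $\supp f$ is its closure, and ``near $x$'' means on some neighborhood of $x$.

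\begin{description}
\item[Property 1] Each neighborhood of a point $x\in X$ contains the support of a member of $\cA$ that equals $1$ near $x$.
\item[Property 2] We have $f\in g\cA$ whenever $f,g\in\cA$, $f\le g$ and $\supp f\subset\coz g$.
\item[Property 3] At each point of $X$, some member of $\cA$ takes a value in $(0,1)$.
\end{description}

For a multiplicative bijection $\varphi:\cA\to\cB$ between such semigroups on $X$ and $Y$, the set $\cR$ of \emph{standard points} consists of those $y\in Y$ for which the map $f\mapsto\varphi(f)(y)$ has the form $f\mapsto f(x)^q$, with $x\in X$ and $0<q<\infty$. For $Z\subset Y$, the equality $Y=\beta Z$ means that $Z$ is dense and that every bounded continuous real function on $Z$ extends continuously to $Y$ (see \cite[Theorem~6.5]{GJ}).

The proof differs from that of \cite{A} in three places. First, the graph of $\mu$ is defined outright, as a closed set that is symmetric in $\varphi$ and $\varphi^{-1}$. So there is no need to match two point maps, and continuity is automatic. Second, the exponent $p$ is defined at all points at once, with values in $[0,\infty]$. This removes the auxiliary set $\mathcal{R}_1(\varphi)$ of \cite{A}, the proof that it is respected by $\varphi^{-1}$, the isomorphisms between semigroups of values, and the later extension of $p$. Third, the equality $Y=\beta(\cR)$ is proved in \cite{A} by contradiction, with a reduction to one of two zero-sets and a gluing of a sequence of preimages. Here it comes from a formula: a continuous $u:\cR\to[1/3,1/2]$ is extended by $\varphi(u^{1/p}\circ\mu^{-1})$.

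Several ingredients are taken from \cite{A}, although no result of that paper is assumed. They are the use of the finite intersection property, the inequality in Lemma~\ref{key}(c) and its derivation from Property~2, the expression of $p$ as a quotient of logarithms, and the example $f\mapsto f^w$. The comparison with rational powers, also used there, is the classical argument of Eudoxus and H\"older.

The recovery of a space from a multiplicative semigroup of functions goes back to Milgram \cite{Mi}; see Cordeiro \cite{C} for a general treatment in terms of disjoint supports. Another approach to $C(X,I)$ is due to F.~Cabello S\'anchez, J.~Cabello S\'anchez, Ercan and \"Onal \cite{CCEO}, who show that multiplicative bijections preserve order and hence are lattice isomorphisms. We need neither this reduction nor any theorem on lattices, and the semigroups above need not be lattices. (We have seen only the abstracts of \cite{CCEO} and \cite{EO}, and claim no priority over them for individual steps.)

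\section{Main results}

The following two statements are Theorems~2.1 and~2.2 of \cite{A}. In the first, a \emph{cozero-set} is the set where some continuous real function does not vanish.

\begin{thm}\label{repr}
Let $\cA\subset C(X,I)$ and $\cB\subset C(Y,I)$ be semigroups with Properties 1--3, and let $\varphi:\cA\to\cB$ be a multiplicative bijection. There are a homeomorphism $\mu:Y\to X$ and a continuous map $p:Y\to[0,\infty]$ such that
\begin{enumerate}
\item $\cR=\{y:0<p(y)<\infty\}$, and
$$\varphi(f)(y)=f(\mu(y))^{p(y)}\qquad(f\in\cA,\ y\in\cR);$$
\item $\cR$ is a dense cozero-set of $Y$.
\end{enumerate}
\end{thm}

In the second, a space is \emph{pseudocompact} if it carries no unbounded continuous real function.

\begin{thm}\label{spaces}
The following are equivalent.
\begin{enumerate}
\item Some multiplicative bijection $C(X,I)\to C(Y,I)$ is not standard.
\item $X$ is homeomorphic to $Y$, and $Y=\beta Z$ for some $Z\subset Y$ that is not pseudocompact.
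\end{enumerate}
\end{thm}

\section{Auxiliary results and proofs}

Let $\varphi:\cA\to\cB$ be as in Theorem~\ref{repr}, and write $\hat f=\varphi(f)$. By Property~3, $h=0$ if and only if $hg=h$ for all $g$ in the semigroup, so $h=0$ if and only if $\hat h=0$. Define
$$\Gamma=\{(x,y)\in X\times Y:\ f(x)\hat h(y)=0\text{ for all }f,h\in\cA\text{ with }fh=0\}.$$
This set is closed. Since $fh=0$ is equivalent to $\hat f\hat h=0$, replacing $\varphi$ by $\varphi^{-1}$ merely interchanges the two coordinates. By Property~1, $x\notin\supp h$ if and only if $fh=0$ for some $f\in\cA$ with $f(x)\ne0$. Therefore
\begin{equation}\label{supp}
(x,y)\in\Gamma\iff x\in\supp h\ \text{ for all $h\in\cA$ with }\hat h(y)\neq0.
\end{equation}

\begin{lem}\label{key}
Let $(x,y)\in\Gamma$ and $f,g\in\cA$.
\begin{enumerate}
\item[(a)] If $\hat g=0$ near $y$, then $g(x)=0$.
\item[(b)] If $\hat g=1$ near $y$, then $g(x)=1$.
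\item[(c)] If $\hat f(y)<\hat g(y)$, then $f(x)\le g(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a neighborhood of $y$ on which $\hat g=0$, $\hat g=1$ or $\hat f<\hat g$, respectively. Choose $h\in\cA$ with $\hat h=1$ near $y$ and $\supp\hat h\subset U$.

(a) Here $gh=0$, so $g(x)=g(x)\hat h(y)=0$.

(b) Here $gh=h$, so $g=1$ on $\supp h$, which contains $x$ by \eqref{supp}.

(c) Here $\hat f\hat h\le\hat g$ and $\supp(\hat f\hat h)\subset U\subset\coz\hat g$. Property~2 for $\cB$ gives $fh=gk$ for some $k\in\cA$. As $h(x)=1$ by (b), we get $f(x)\le g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{repr}]
(1) Fix $y\in Y$. The functions $h\in\cA$ with $\hat h(y)\ne0$ form a nonempty semigroup not containing $0$, so their supports have the finite intersection property. By compactness and \eqref{supp}, $(x,y)\in\Gamma$ for some $x$. If also $(x,y')\in\Gamma$ with $y'\ne y$, choose $g$ with $\hat g=1$ near $y$ and $\hat g=0$ near $y'$. Then Lemma~\ref{key} gives both $g(x)=1$ and $g(x)=0$, a contradiction.

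Thus the projection $\Gamma\to Y$ is surjective and the projection $\Gamma\to X$ is injective. By symmetry both are bijective, and they are homeomorphisms because $\Gamma$ is compact. Hence $\Gamma=\{(\mu(y),y):y\in Y\}$ for a homeomorphism $\mu:Y\to X$.

Now let $x=\mu(y)$, choose $g\in\cA$ with $0<g(x)<1$, and set
\begin{equation}\label{p}
p(y)=\frac{\log\hat g(y)}{\log g(\mu(y))}\in[0,\infty],
\end{equation}
where $\log0=-\infty$. Given $f\in\cA$, write $f(x)=g(x)^t$ with $t\in[0,\infty]$, and let $r=m/n$ with $m,n$ positive integers. If $r<t$ then $f^n(x)<g^m(x)$, and if $r>t$ then $g^m(x)<f^n(x)$. So the contrapositive of Lemma~\ref{key}(c) gives
$$\hat f(y)\le\hat g(y)^r\quad\text{if }r<t,\qquad\qquad \hat f(y)\ge\hat g(y)^r\quad\text{if }r>t.$$
Letting $r\to t$, we obtain
\begin{equation}\label{power}
\hat f(y)=\hat g(y)^t\qquad\text{if }\ 0<t<\infty\ \text{ or }\ 0<\hat g(y)<1.
\end{equation}
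(For $t=0$ or $t=\infty$ one inequality suffices, since $\hat f(y)\in I$.)

By the first case of \eqref{power}, $p(y)$ does not depend on the choice of $g$. The same $g$ can be used in \eqref{p} at all points near $y$, so $p:Y\to[0,\infty]$ is continuous. If $0<p(y)<\infty$, the second case of \eqref{power} gives
$$\hat f(y)=g(x)^{p(y)t}=f(x)^{p(y)}\qquad(f\in\cA),$$
so $y\in\cR$. Conversely, suppose that $\hat f(y)=f(x')^q$ for all $f$, where $x'\in X$ and $0<q<\infty$. Then $(x',y)\in\Gamma$ by the definition of $\Gamma$, so $x'=\mu(y)$ and $p(y)=q$.

(2) By (1), $\cR$ is the cozero-set of $\min(p,1/p)$. If $p=\infty$ near $y$, or $p=0$ near $y$, then the function $g$ in \eqref{p} has $\hat g=0$ near $y$, or $\hat g=1$ near $y$. Lemma~\ref{key} excludes both, as $0<g(\mu(y))<1$. So the closed sets $p^{-1}(\infty)$ and $p^{-1}(0)$ are nowhere dense, and $\cR$ is dense.
\end{proof}

We now pass to the full semigroups. The next statement is \cite[Proposition~3.3]{A}.

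\begin{prop}\label{beta}
Every multiplicative bijection $\varphi:C(X,I)\to C(Y,I)$ satisfies $Y=\beta(\cR)$.
\end{prop}

\begin{proof}
The set $\cR$ is open and dense. After an affine change of values, it suffices to extend a continuous function $u:\cR\to[1/3,1/2]$. On $\cR$ we have
$$3^{-1/p}\le u^{1/p}\le 2^{-1/p}.$$
The two bounds are continuous on all of $Y$, and they agree outside $\cR$: both are $0$ where $p=0$, and both are $1$ where $p=\infty$. These values therefore extend $u^{1/p}$ to a function $v\in C(Y,I)$. By Theorem~\ref{repr}, the function $\varphi(v\circ\mu^{-1})\in C(Y,I)$ equals $v^p=u$ on $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spaces}]
Let $\varphi:C(X,I)\to C(Y,I)$ be a multiplicative bijection that is not standard, and put $Z=\cR$. By Theorem~\ref{repr}, $X$ is homeomorphic to $Y$ and $Z\ne Y$. By Proposition~\ref{beta}, $Y=\beta Z$. The continuous map $p+1/p:Y\to[2,\infty]$ is finite exactly on the proper dense subset $Z$, so it is unbounded there. Hence $Z$ is not pseudocompact.

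Conversely, assume (2), and take an unbounded continuous $w:Z\to[1,\infty)$. The map $f\mapsto f^w$ is a multiplicative bijection of $C(Z,I)$, with inverse $f\mapsto f^{1/w}$. Restriction identifies $C(Y,I)$ with $C(Z,I)$, and a homeomorphism identifies $C(X,I)$ with $C(Y,I)$. We thus get a multiplicative bijection $C(X,I)\to C(Y,I)$ that sends the constant $1/2$ to a function with infimum $0$. A standard bijection sends $1/2$ to $2^{-p}$, which has a positive minimum on the compact space $Y$. So this bijection is not standard.
\end{proof}

\end{document}
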